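\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\SL}{\mathrm{SL}(2,\bbZ)}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Isolated singularities beyond focus-focus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible monodromies of isolated singular fibers of smooth integrable Hamiltonian systems with two degrees of freedom. Such a fiber is either a possibly degenerate focus-focus fiber in the sense of Zung, or a bouquet of spheres with a single singular point. In the second case every matrix of $\SL$ occurs. What survives of the focus-focus monodromy formula is a congruence modulo $12$.
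\end{abstract}
\maketitle

\section{Introduction}

The {\it monodromy} of an integrable system, defined by Duistermaat \cite{Du}, obstructs global action-angle variables. In two degrees of freedom its usual source is a focus-focus fiber. Around a fiber with $k$ nondegenerate focus-focus points it equals $\tau^k$ \cite{Ma,Z1}, where
\[
\tau=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Zung \cite{Z2} showed that nondegeneracy can be replaced by a topological hypothesis: the regular part of the fiber should be a union of cylinders. For these {\it possibly degenerate focus-focus fibers} he proved that there is a Hamiltonian $\bbS^1$-action, that the monodromy is $\tau^k$, and that $k$ is the only topological invariant. Later work has described the smooth and symplectic invariants of nondegenerate focus-focus fibers \cite{VN,BI,PT}, and the monodromy of other systems with an $\bbS^1$-action (see the survey \cite{MBE}). In this note we remove the hypothesis on cylinders.

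\begin{defn}\label{defn:isolated}
Let $F=(F_1,F_2):(U^4,\omega)\to D$ be a proper $C^\infty$ map from a connected symplectic manifold to an open disk around $0\in\bbR^2$, with $\{F_1,F_2\}=0$. We call $N=F^{-1}(0)$ an {\it isolated singular fiber} if $N$ is connected and the singular points of $F$ form a finite nonempty subset of $N$.
\end{defn}

The other fibers are then tori (Section \ref{section:kinds}). We orient them by the Hamiltonian vector fields $X_1,X_2$ of $F_1,F_2$, so the monodromy is a conjugacy class in $\SL$. The loop around $0$ is directed so that a nondegenerate focus-focus point has monodromy $\tau$; this sign does not depend on the system \cite{CV}. The conjugates of $\tau$ are called {\it positive twists}. Each is induced by a Dehn twist along a simple closed curve on the torus.

{\it Example.} A relatively minimal elliptic fibration over a disk, with the real part of a holomorphic volume form, is an integrable system. In Kodaira's list \cite{Ko}, the fibers with finitely many singular points are the focus-focus fibers $\mathrm I_k$ and the fibers II, III, IV. The last three are bouquets of $1$, $2$, $3$ spheres, with monodromy of order $6$, $4$, $3$. Type II has recently been found in a reduced Tavis--Cummings system \cite{EGMS}. We know of no other monodromy of an isolated singular fiber in the literature, and one might expect this list to be complete.

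\begin{thm}\label{thm:kinds}
An isolated singular fiber $N$ is of one of two kinds. \\
a) Its regular part is a union of cylinders, so that it is a possibly degenerate focus-focus fiber. \\
b) It has exactly one singular point, and is a bouquet of $r\ge1$ spheres joined at this point. In this case every symplectic $\bbS^1$-action on $U$ preserving $F$ is trivial.
\end{thm}

Our main result says that in case b) there is no restriction on the monodromy.

\begin{thm}\label{thm:main}
Every $A\in\SL$ is the monodromy of an isolated singular fiber with exactly one singular point. More precisely, let $A=\tau_1\cdots\tau_k$ be a product of $k\ge2$ positive twists, where the curves of $\tau_1$ and $\tau_2$ have intersection number $\pm1$. Then there is an isolated singular fiber with monodromy $A$ which is a bouquet of $k-1$ spheres.
\end{thm}

The second statement implies the first. Indeed, $\tau$ and $\bar\tau=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ generate $\SL$, and $(\tau\bar\tau)^6=1$. So every matrix is a positive word in $\tau,\bar\tau$ which begins with $\tau\bar\tau$. In particular, the monodromy around a single singular point can be hyperbolic, or trivial, or equal to $\tau^{-1}$.

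Let $\deg:\SL\to\bbZ/12$ be the homomorphism with $\deg\tau=1$. A focus-focus fiber with $k$ singular points has Euler characteristic $k$, and its monodromy has degree $k$. This relation holds in general.

\begin{thm}\label{thm:mod12}
An isolated singular fiber $N$ with monodromy $A$ satisfies
\begin{equation}\label{eqn:mod12}
\chi(N)\equiv\deg A\pmod{12}.
\end{equation}
For each $A$ and all sufficiently large $r$, a bouquet of $r$ spheres with monodromy $A$ occurs if and only if $r+1\equiv\deg A\pmod{12}$.
\end{thm}

Results near Theorem \ref{thm:main} are known if one gives up either the symplectic form or smoothness. Smooth maps from $4$-manifolds to surfaces with finitely many critical points are studied by Funar \cite{Fu}. Continuous Lagrangian fibrations whose central fiber is a Weinstein skeleton, or a cycle of spheres, appear in Evans--Mauri \cite{EM} and Engel--Friedman \cite{EF}. Our moment maps are $C^\infty$ and are submersions away from one point. They are flat at that point, and we do not settle the real analytic case.

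Section \ref{section:kinds} proves Theorem \ref{thm:kinds}. The proof of Theorem \ref{thm:main} takes three steps. In Section \ref{section:model} we build a continuous fibration with the required monodromy and a large singular set. In Section \ref{section:shrinking}, the main step, we shrink this set symplectically to a point. In Section \ref{section:smoothing} we make the moment map smooth there. Section \ref{section:mod12} fixes a sign left open by the construction and proves Theorem \ref{thm:mod12}. Section \ref{section:remarks} contains some remarks.

\section{The two kinds of fibers}\label{section:kinds}

{\it Proof of Theorem \ref{thm:kinds}}. Let $U_\rho$ be the preimage of the closed disk of radius $\rho$. Outside $N$ the map $F$ is a fiber bundle. Hence the inclusions between the $U_\rho$ are homotopy equivalences, and so are those between the $U_\rho\setminus N$. In particular, the \v Cech cohomology of $N=\bigcap U_\rho$ is that of the compact manifold $U_\rho$.

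If $N$ were a point, comparison with punctured balls would show that $U_\rho\setminus N$ is simply connected. This is impossible, since it fibers over a punctured disk with compact fibers. So $N$ has a regular point, and $F$ has a local section through it. As $\dim N=2$, the set $U\setminus N$ is connected. Together with the section, this shows that the regular fibers are connected, and hence are tori.

The singular set $S$ is finite and invariant under the $\bbR^2$-action generated by $X_1,X_2$, so it consists of fixed points. The components of $N\setminus S$ are noncompact orbits, that is, planes or cylinders.

Suppose that one of them is a cylinder, with a period $v(0)\in\bbR^2\setminus0$. We argue as in \cite{Z2}. Take a local section of $F$ through this cylinder. By the implicit function theorem, $v(0)$ extends to a smooth family of periods $v(c)$ along the section. The map which moves each point $z$ by the element $v(F(z))$ of $\bbR^2$ is the identity on all nearby regular fibers. It is therefore the identity on $N$. So every component of $N\setminus S$ is a cylinder, and we are in case a).

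Otherwise all components are planes. Their number $r$ is the rank of $H^2_c(N\setminus S)=\check H^2(N)$, which is finite. The frontier of a plane is a connected subset of $S$, hence one point. Since $N$ is connected, $S$ is a single point and $N$ is a bouquet of $r$ spheres.

A symplectic $\bbS^1$-action preserving $F$ commutes with the $\bbR^2$-action. It therefore acts on each plane by translations, and so trivially. Its fixed set is a symplectic submanifold containing a Lagrangian surface. This set has a $4$-dimensional component, so the action is trivial. $\diamondsuit$

\section{A continuous model}\label{section:model}

We begin the proof of Theorem \ref{thm:main}. Let $T=\bbR^2/\bbZ^2$, and write $(t,p)$ for points of $T^*T=T\times\bbR^2$, with $\omega=dp\wedge dt$. We identify $T$ with the zero section. Choose primitive vectors $n_j\in\bbZ^2$ such that $\tau_j$ is the twist along the curves $\la n_j,t\ra=\mathrm{const}$. Then $(n_1,n_2)$ is a basis of $\bbZ^2$. Fix $a>0$ with $12a|n_j|<1$ for all $j$, and put
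\[
\Omega=\{|t|<a\},\qquad \cD=\{|t|<3a\},\qquad \Sigma=T\setminus\Omega .
\]
Let $f:T\to T$ be the identity outside $\cD$, and $f(t)=\beta(|t|)\,t$ in $\cD$. Here $\beta$ is smooth and nondecreasing, vanishes exactly on $[0,a]$, and equals $1$ near $3a$. The matrix $Df(t)$ is symmetric. It is zero on $\overline\Omega$ and positive definite elsewhere.

Let $e$ be a unit vector of irrational slope, to be chosen in Proposition \ref{prop:flatten}, and let $e^\perp$ be a unit normal to it. We write $v_\parallel,v_\perp$ for the components of a vector in this frame. Put
\[
\Gamma=[0,1]\,e,\qquad Z=\{(t,s\,Df(t)e):t\in T,\ 0\le s\le1\}.
\]
Thus $Z$ is the hypersurface $T\times\Gamma$, pinched over $\overline\Omega$ to a Lagrangian disk.

\medskip
{\it Step 1: a fibration outside $Z$.} The function
\[
\psi(c)=\tfrac12\Big(c_\parallel+\sqrt{c_\parallel^2+c_\perp^4}\Big)
\]
is convex and smooth outside $0$, and its subdifferential at $0$ is $\Gamma$. For each $(t,p)$, the relation
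\[
p\in c+Df(t)\,\partial\psi(c)
\]
has a unique solution $c$. Over $\overline\Omega$ it is $c=p$. Elsewhere it is the minimum point of $\psi(c)+\frac12\la Df(t)^{-1}(c-p),c-p\ra$. This solution is continuous in $(t,p)$ and vanishes exactly on $Z$. It is a smooth submersion outside $Z$, because $1+Df\,D^2\psi$ is invertible.

Taking $Df=1$, we see that $c\mapsto I=c+\nabla\psi(c)$ is a diffeomorphism from $\bbR^2\setminus0$ onto $\bbR^2\setminus\Gamma$. Denote its inverse by $c(I)$, and extend it continuously by $0$ on $\Gamma$. The level set $c=c(I)$ in $T^*T$ is the Lagrangian graph $p=\partial_tS$, where
\[
S(t,I)=\la f(t),I\ra+\la t-f(t),c(I)\ra .
\]
Put $\theta=\partial_IS=f(t)+Dc(I)(t-f(t))$. The map $t\mapsto\theta$ is the identity outside $\cD$ and has invertible Jacobian $Dc\,(1+D^2\psi\,Df)$, so it is a diffeomorphism of $T$. Hence $(\theta,I)$ is a symplectomorphism from $T^*T\setminus Z$ onto $T\times(\bbR^2\setminus\Gamma)$. It is the identity over $T\setminus\cD$.

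For $c_\perp>0$, the substitution $c_\parallel=\sigma c_\perp^2$ gives
\[
I_\parallel=\sigma c_\perp^2+\frac12\Big(1+\frac{\sigma}{\sqrt{1+\sigma^2}}\Big),\qquad
I_\perp=c_\perp\Big(1+\frac1{\sqrt{1+\sigma^2}}\Big).
\]
This map is smooth and invertible near the line $c_\perp=0$. So $c(I)$ is smooth up to the interior of $\Gamma$ from the side $I_\perp>0$, and
\begin{equation}\label{eqn:boundary}
Dc(se)=\mathrm{diag}(0,\nu(s)),\qquad 0<\nu(s)<1\qquad(0<s<1).
\end{equation}

\medskip
{\it Step 2: handles.} We now attach a Lagrangian disk for each twist. Such attachments are familiar from almost toric geometry \cite{Sy,STW}; we need explicit formulas.

Choose $0=s_1=s_2<s_3<\dots<s_k<1$. Choose the signs of the $n_j$ so that $(n_1)_\perp<0$ and $(n_j)_\perp>0$ for $j\ge2$. A small loop around $\Gamma$ then meets the rays $s_je+\bbR_+n_j$ in the order $1,\dots,k$. Put $o_1=o_2=\frac12$. For $j\ge3$, choose $o_j$ so that the numbers $o_j/(\nu(s_j)(n_j)_\perp)$ are distinct and lie in $(-a,a)$.

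For each $j$, complete $n_j$ to a positive basis $(m_j,n_j)$ of $\bbZ^2$, and use the canonical coordinates
\[
I=s_je+\mu m_j+\eta n_j,\qquad x=\la m_j,\theta\ra,\qquad y=\la n_j,\theta\ra-o_j,
\]
with $x,y$ taken modulo $1$. For small $\varepsilon>0$ put
\[
w=y^2+(\mu/2\pi\eta)^2,\qquad G_j=\{\eta>0,\ w<\varepsilon^2\}.
\]
Let $H_j=\{(q,P)\in T^*\bbR^2:|q|^2|P|<\varepsilon\}$. We identify $G_j$ symplectically with the part $q\ne0$ of $H_j$, by taking $|q|=1/\eta$, $\arg q=2\pi x$, radial momentum $\eta^2y$ and angular momentum $\mu/2\pi$. Then $w=|q|^4|P|^2$.

Let $\vartheta(w)$ be smooth for $w>0$, equal to $1$ for $w\ge\varepsilon^2/2$ and to a multiple of $w^{1/4}$ near $0$, with $0\le w\vartheta'\le\vartheta/4$. Put $\hat\eta=\eta\,\vartheta(w)$. For small $w$ we have $\hat\eta=\mathrm{const}\cdot|P|^{1/2}$, so $\hat\eta$ is continuous on $H_j$ and smooth outside the zero section. The functions $\mu$ and $\hat\eta$ Poisson commute. They are independent outside the zero section: this is clear at $q=0$, and elsewhere
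\begin{equation}\label{eqn:graph}
\partial\hat\eta/\partial\eta\ge\vartheta-2w\vartheta'>0 .
\end{equation}
Since $\vartheta(w)\ge(w/\varepsilon^2)^{1/4}$ on $H_j$, we also have $|\mu|\le2\pi\varepsilon\hat\eta$.

Take a bounded open neighborhood $O$ of $\Gamma$ in which the $k$ sectors $|\mu|<2\pi\varepsilon\eta$ are disjoint, and put $X_0=Z\cup\{I\in O\}\subset T^*T$. Let $X$ be obtained by gluing each $H_j$ to $X_0$ along $G_j\cap X_0$. It is Hausdorff, because $\eta$ is bounded on $X_0$, so no sequence in $G_j\cap X_0$ converges to a point with $q=0$. Define
\[
F=c(s_je+\mu m_j+\hat\eta n_j)\ \text{ on }H_j,\qquad F=c\ \text{ on the rest of }X_0 .
\]
This map is continuous. Its zero fiber is $N=Z\cup\Delta_1\cup\dots\cup\Delta_k$, where $\Delta_j$ is the closure in $X$ of the zero section of $H_j$. A point of $H_j$ where $F$ is small either is close to $Z$, or has $q$ bounded and $P$ small. So $F$ is proper over a small disk, and we restrict $X$ to the preimage of this disk.

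\begin{prop}\label{prop:model}
If $\varepsilon$ is small and the sign of $e^\perp$ is suitably chosen, the following hold. \\
a) Outside $N$, the map $F$ is a smooth Lagrangian torus fibration with monodromy $\tau_1^\varsigma\cdots\tau_k^\varsigma$. Here $\varsigma=\pm1$ is a universal sign. \\
b) Each $\Delta_j$ is a smoothly embedded closed Lagrangian disk which meets $Z$ along its boundary. For $j=1,2$ this boundary is $\gamma_j=\{\la n_j,t\ra=\frac12\}\subset T\setminus\overline\cD$, and $\Delta_j\cap X_0\subset\gamma_j\times\bbR n_j$. For $j\ge3$ the disk $\Delta_j$ is disjoint from the other disks, and meets $\Omega$ in one straight chord. \\
c) Each of the $k-1$ components of $\Omega$ minus these chords contains a closed disk near which $F=p$.
\end{prop}

{\it Proof}. a) By (\ref{eqn:graph}), a fiber which does not lie over one of the rays is mapped diffeomorphically onto $T$ by $\theta$. Near the $j$-th ray the fiber contains a cylinder in $H_j$ on which $\mu$ and $|P|$ are constant. It is ruled by the lines $q+\bbR P$, which vary continuously through $\mu=0$. Along such a line, $2\pi x=\arg q$ changes by almost $\pi$ or almost $-\pi$, according to the sign of the small number $\mu$. So crossing the ray fixes the $x$-circle and adds $\pm$ the $x$-circle to the $y$-circle. This is $\tau_j^{\varsigma}$, and $\varsigma$ does not depend on $j$ because the local model does not. Changing the sign of $e^\perp$ reverses the cyclic order of the rays, so we can obtain the factors in the stated order.

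b) For $j=1,2$ the set $G_j$ lies over $T\setminus\overline\cD$, where $(\theta,I)=(t,p)$, and the claim is clear. Let $j\ge3$. Near $Z$, the disk $\Delta_j$ consists of the points $(t,\partial_tS(t,I))$ with $I=s_je+\eta n_j$, $\eta\ge0$ and $y(t,\eta)=0$. All these functions are smooth up to $\eta=0$, and
\[
\partial_\eta p=\nabla_ty=Dc\,n_j+Df\,(1-Dc)\,n_j .
\]
At $\eta=0$, the scalar product of this vector with $(1-Dc)n_j$ is at least $\nu(1-\nu)(n_j)_\perp^2>0$, by (\ref{eqn:boundary}). So $\Delta_j$ is smoothly embedded up to its boundary, which lies in $\{p=s_jDf(t)e\}$. Over $\overline\Omega$ we have
\[
y(t,0)=\nu(s_j)(n_j)_\perp t_\perp-o_j\in(-\tfrac16,\tfrac16),
\]
so $\Delta_j$ meets $\Omega$ in one chord. These chords are parallel and distinct. Outside $\overline\Omega$, disjointness holds because $s_j$ differs from all other $s_i$.

c) For $j\ge3$, the closure of $G_j$ meets $\Omega$ inside the strip $|y(t,0)|\le\varepsilon$. Over $\Omega$ and outside the $G_j$, we have $F=c=p$. $\diamondsuit$

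\medskip
We may assume that the disks in c) have a common radius $2b$. Let $\Omega_1,\dots,\Omega_{k-1}$ be the concentric open disks of radius $b$, and put
\[
K=N\setminus(\Omega_1\cup\dots\cup\Omega_{k-1}).
\]
Then $K$ is compact, $F$ is a smooth submersion outside $K$, and $N/K$ is a bouquet of $k-1$ spheres.

\section{Shrinking the singular set to a point}\label{section:shrinking}

For compact sets $Y\subset Y'\subset X$, write $Y'\searrow Y$ if, for all neighborhoods $V$ of $Y'$ and $W$ of $Y$, some Hamiltonian isotopy with compact support in $V$ carries $Y'$ into $W$. This relation is transitive. The next lemma is the symplectic form of Brown's shrinking argument \cite{Br}; see \cite{BHS,KT} for related constructions.

\begin{lem}\label{lem:brown}
If $K\searrow\{\text{point}\}$, there is a continuous map $\Phi:X\to X$ which sends $K$ to a point $x_*$ and is a symplectomorphism from $X\setminus K$ onto $X\setminus\{x_*\}$.
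\end{lem}

{\it Proof}. Choose inductively neighborhoods $V_1\Supset V_2\Supset\cdots$ with intersection $K$, and Hamiltonian diffeomorphisms $\phi_i$ supported in $V_i$, such that $\Phi_i=\phi_1\circ\dots\circ\phi_i$ maps $V_{i+1}$ to a set of diameter less than $1/i$. The sets $\Phi_i(\overline V_{i+1})$ are nested and meet in one point $x_*$. For $j\ge i$ we have $\Phi_j=\Phi_i$ outside $V_{i+1}$. Take $\Phi=\lim\Phi_i$. $\diamondsuit$

\begin{lem}\label{lem:collapse}
Suppose that $L=Y'\setminus Y$ is a smoothly embedded Lagrangian surface with boundary, diffeomorphic to $\bbR\times[0,\infty)$ or to $\bbS^1\times[0,\infty)$. Then $Y'\searrow Y$.
\end{lem}

{\it Proof}. We may take $W$ open, so that $L\setminus W$ is compact. Prolong $L$ slightly across its boundary. There is a compactly supported vector field on the prolongation whose flow maps $L$ into $L\cap W$. Take its cotangent lift in a Weinstein neighborhood, and cut off the Hamiltonian inside $V\setminus Y$. $\diamondsuit$

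\medskip
It remains to deal with the three-dimensional set $Z_e=Z\setminus\Omega$. Put $C_j=\gamma_j\times\bbR n_j\subset T^*T$ for $j=1,2$.

\begin{prop}\label{prop:flatten}
There is a unit vector $e$ of irrational slope with the following property. For every $\delta>0$, some Hamiltonian isotopy of $T^*T$ carries $Z_e$ into the open $\delta$-neighborhood of $\Sigma$, and has compact support contained in the open $\delta$-neighborhood of $Z_e$ and disjoint from $C_1\cup C_2$.
\end{prop}

For rational $e$, the set $Z_e$ is a fin standing on one long thin strip. We lay the fin flat, which makes it overlap itself, and separate the overlapping sheets in the remaining momentum direction. This is in the spirit of symplectic folding \cite{LM}. We then pass to an irrational slope by approximation, as in \cite{AK}.

\medskip
{\it Proof}. For fixed $\delta$, the required property is an open condition on $e$. By Baire's theorem, it suffices to fix $\delta<a$ and prove it for $e=m/|m|$, where $m\in\bbZ^2$ is primitive, not parallel to $n_1$ or $n_2$, and $\eta=1/|m|$ is small enough. (The letters $x,y,\eta$ have a new meaning in this proof.) We also fix $\kappa>0$, small in terms of $\delta$ and $f$, before choosing $\eta$.

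\medskip
{\it Step 1: coordinates.} Write $t=(x,y)$ in the frame $(e,e^\perp)$, and put $g=\la f,e\ra$. Then $Z_e=\{s\,dg(t):t\in\Sigma,\ 0\le s\le1\}$. We have $dg=0$ on $\overline\Omega$ and $g_x>0$ elsewhere. Put
\[
u=g+\varepsilon_1\,x\,\varphi(t),
\]
where $\varphi\ge0$ is a bump function equal to $1$ near $\overline\Omega$. For small $\varepsilon_1>0$, the map $t\mapsto(u,y)$ is a diffeomorphism of $T$. It is the identity outside $\cD$, and $u$ has the sign of $x$ in $\cD$. Let $(\xi,\zeta)$ be the momenta conjugate to $(u,y)$. On $Z_e$ we have $\xi=sg_x/u_x$ and $\zeta=sg_y-\xi u_y$.

Let $\lambda>0$ be given; it is fixed in Step 2. Take first $\operatorname{supp}\varphi$ close to $\overline\Omega$ and then $\varepsilon_1$ small. We obtain $|u|<\lambda$ on $\operatorname{supp}\varphi$, and
\begin{equation}\label{eqn:fin}
0\le\xi\le1+\kappa,\qquad|\zeta|\le\kappa,\qquad\zeta=0\text{ outside }\operatorname{supp}\varphi\qquad\text{on }Z_e .
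\end{equation}
We also arrange that $|du-dg|<\kappa$, and that $|u|<\eta$ on $\Omega_0=\{|t|\le a-\delta/2\}$. Since $p=\xi\,du+\zeta\,dy$ and $\kappa$ is small, we get the following criterion.
\begin{quote}
$(*)$ A point which does not lie over $\Omega_0$, and has $-\kappa\le\xi\le1+3\kappa$ and $|\zeta|\le3\kappa$, is $\delta$-close to $Z_e$. If also $\xi\le4\kappa$, it is $\delta$-close to $\Sigma$.
\end{quote}

The function $u$ is well defined on $T$ modulo $\eta$. The set $u\not\equiv0$ is an annulus $0<u<\eta$, $y\in\bbR/|m|\bbZ$, which we call the {\it strip}. The lines $y=\mathrm{const}$ are called {\it horizontal}; each is $\eta$-dense in $T$. In the local coordinates of $\cD$, the segment $\{u=0,\ |y|<a\}$ is the {\it slit}, and its part $|y|\le a-\delta/2$ is the {\it middle} of the slit. The slit lies in $\Omega$, so no point of $Z_e$ lies over it. A point of $Z_e$ over $\{|u|<2a,\ |y|<a\}$ is called {\it left} or {\it right} according to the sign of $u$.

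\medskip
{\it Step 2: flattening.} Let $\varphi_1\ge0$ be a nonzero bump function on the slit, supported in its middle. Put
\[
E(t)=\sum_i\varphi_1(t_i)\exp(-l_i),
\]
where the $t_i$ are the points at which the horizontal half-line going right from $t$ meets the slit, and $l_i>0$ are their $u$-distances from $t$. For small $\eta$, every horizontal line meets $\{\varphi_1>0\}$. So, outside the middle of the slit, $E$ is smooth and
\begin{equation}\label{eqn:E}
\partial_uE=E>0 .
\end{equation}

We move $Z_e$ by three Hamiltonian flows in succession. The Hamiltonians do not depend on $\zeta$, so $y$ stays constant. The functions $\alpha_i(\xi)$ below are smooth, nondecreasing and constant for large $\xi$, and they depend only on $\kappa$.

(A) Use $v(u)\alpha_1(\xi)$. Here $\alpha_1$ vanishes exactly for $\xi\le\kappa/2$, and $v$ is $\eta$-periodic with $v(0)=0$ and $v'(0)=1$. The flow preserves $\zeta$ and the lines $u\in\eta\bbZ$, and $\dot\xi=-v'\alpha_1$. In a time depending only on $\kappa$, it carries the segment $u=0$, $0\le\xi\le2$ into $\{\xi<\kappa\}$. Choose $v$ with $\min v'$ so close to $0$ that $\xi$ never grows by more than $\kappa$ in this time. By continuity, some column $|u|<\lambda$, $0\le\xi\le2$ is also carried into $\{\xi<\kappa\}$. This fixes $\lambda$. By (\ref{eqn:fin}), after this flow all points of our set with $\xi\ge\kappa$ lie over the open strip and have $\zeta=0$.

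(B) Use $-\sigma(y)\alpha_2(\xi)$ over the strip, for time $1$. Here $\alpha_2=0$ for $\xi\le\kappa$ and $\alpha_2=1$ for $\xi\ge2\kappa$. The periodic function $\sigma$ is chosen so that $\sigma'(y)$ is a positive multiple of $E(\eta/2,y)$ minus its mean. We take $\sigma$ so $C^1$-small that the moving points stay over the open strip and $|\sigma'|<\kappa$. The flow preserves $\xi$. Afterwards, all points with $\xi\ge2\kappa$ have $\zeta=\sigma'(y)$.

(C) Use $(u-\eta/2)\alpha_3(\xi)$, where $\alpha_3$ vanishes exactly for $\xi\le2\kappa$. We run this flow over the covering $\bbR\times\bbR/|m|\bbZ$ of $T$, starting over the strip, and project the result to $T^*T$. It preserves $\zeta$, fixes the points with $\xi\le2\kappa$, and keeps the others in $\{\xi>2\kappa\}$. Its equations are $\dot\xi=-\alpha_3$ and $\dot u=(u-\eta/2)\alpha_3'$. In a time depending only on $\kappa$, it carries our set into $\{\xi<3\kappa\}$.

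Let $\Psi$ be the resulting map of $Z_e$ at an arbitrary moment of this process. It moves points horizontally by less than
\[
d=C\eta,
\]
where $C\ge1$ depends only on $\kappa$. During (A) and (B), it is injective and preserves the sign of $u$ for left and right points.

During (C), suppose that $\Psi z=\Psi z'$ with $z\ne z'$. Then both points have $\xi>2\kappa$. Their projections to the central line $u=\eta/2$ of the strip are distinct, and are joined by a horizontal segment of length at most $3d$. If this segment missed the middle of the slit, then (\ref{eqn:E}) would give $\zeta(\Psi z)\ne\zeta(\Psi z')$. Hence
\begin{quote}
$(**)$ $\Psi$ can only identify a left point with a right point.
\end{quote}

\medskip
{\it Step 3: opening the slit.} Choose functions $\rho_1\ge0$ and $\rho_2$ of $y$, with compact support in $(-a,a)$, such that $\rho_1=2$ for $|y|\le a-\delta/2$ and
\[
\rho_2'\le-2|\rho_1'|\qquad\text{wherever }\rho_1\le1 .
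\]
This is possible because $\rho_2'$ is unconstrained where $\rho_1=2$. Let $\varphi_2(u)\ge0$ be supported in $(-a,a)$ and equal to $1$ for $|u|\le a/2$. Let $\Xi^\pm$ be the time-one maps of the Hamiltonians
\[
\pm\,d\cdot\varphi_2(u)\big(\rho_1(y)\xi+\rho_2(y)\big).
\]
They are supported over the square $B=\{|u|<a,\ |y|<a\}$, preserve $y$, and move the points with $|\xi|\le2$ by $O(d)$. The map $\Xi^+$ never decreases $u$, and $\Xi^-$ never increases it. For $|u|\le a/4$ and small $\eta$,
\begin{equation}\label{eqn:open}
\Xi^\pm(u,y,\xi,\zeta)=\big(u\pm d\rho_1,\ y,\ \xi,\ \zeta\mp d(\rho_1'\xi+\rho_2')\big).
\end{equation}

Our isotopy of $Z_e$ has two phases. First we move the right points by the flow leading to $\Xi^+$, and the left points by the flow leading to $\Xi^-$. Then, as $\Psi$ runs through Step 2, we use $\Xi^+\Psi$ on right points, $\Xi^-\Psi$ on left points, and $\Psi$ on the others. Since $\Psi$ never brings these other points over $B$, the formulas fit together. They define symplectic immersions of a neighborhood of $Z_e$.

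\medskip
{\it Step 4: injectivity.} In the first phase the two sides move apart, so the maps are injective on $Z_e$. In the second phase, by $(**)$, we only have to exclude
\[
\Xi^-\Psi z=\Xi^+\Psi z'\qquad\text{with $z$ left and $z'$ right}.
\]
We have $u(\Psi z)<d$ and $u(\Psi z')>-d$. So the equality forces both values to lie in $(-d,d)$, and (\ref{eqn:open}) applies. It gives
\[
u(\Psi z)-u(\Psi z')=2d\rho_1(y)\ge0,\qquad\xi(\Psi z)=\xi(\Psi z') .
\]
In particular $\rho_1(y)<1$. Also, one of the two points has crossed $u=0$, so we are in stage (C) and their common value of $\xi$ exceeds $2\kappa$.

Since $\rho_1(y)<1$, the height $y$ is not in the middle of the slit. Thus (\ref{eqn:E}) gives $\zeta(\Psi z')>\zeta(\Psi z)$. Moreover $\rho_1'\xi+\rho_2'\le0$, as $0\le\xi\le2$. By (\ref{eqn:open}),
\[
\zeta(\Xi^+\Psi z')\ge\zeta(\Psi z')>\zeta(\Psi z)\ge\zeta(\Xi^-\Psi z),
\]
which is a contradiction.

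\medskip
{\it Step 5: supports.} The moving set never lies over $\Omega_0$. In the first phase, points move horizontally away from the slit. In the second phase, the left and right points with $|y|\le a-\delta/2$ have $|u|>d\ge\eta$. For small $\eta$, the bounds on $\xi$ and $\zeta$ in $(*)$ hold throughout, and $\xi\le4\kappa$ at the end. So the set stays $\delta$-close to $Z_e$, and ends $\delta$-close to $\Sigma$.

By injectivity, our immersions are embeddings of a smaller neighborhood of $Z_e$. Their motion is generated by a single-valued Hamiltonian defined near the moving set, made of the Hamiltonians above. We cut it off near that set, and obtain an isotopy of $T^*T$ supported in the $\delta$-neighborhood of $Z_e$.

Finally, $C_1$ and $C_2$ lie over $T\setminus\overline\cD$. There the Hamiltonian vanishes for $\xi\le\kappa/2$, and the moving set has $|\zeta|\le\max|\sigma'|$. On $C_j$ the ratio $|\zeta/\xi|$ is a nonzero constant. So, for $\sigma$ small enough, the support can be kept disjoint from $C_1\cup C_2$. $\diamondsuit$

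\medskip
From now on $e$ is as in Proposition \ref{prop:flatten}. We claim that
\begin{align*}
K&\searrow Z_e\cup\Delta_1\cup\dots\cup\Delta_k\searrow Z_e\cup\Delta_1\cup\Delta_2\\
&\searrow\Sigma\cup\Delta_1\cup\Delta_2\searrow\Delta_1\cup\Delta_2\searrow\{\text{point}\}.
\end{align*}
The third arrow is Proposition \ref{prop:flatten}. The others follow from Lemma \ref{lem:collapse}, as follows.

For the first arrow, each component of $\Omega$ minus the chords becomes a half-open annulus when $\Omega_i$ is removed. For the second, a disk $\Delta_j$ with $j\ge3$ meets the rest of the set in its boundary minus an open chord, so what we remove is a half-plane. For the fourth, $\gamma_1$ and $\gamma_2$ cut $T$ into a parallelogram containing $\overline\Omega$, so $\Sigma\setminus(\gamma_1\cup\gamma_2)$ is a half-open annulus. For the last, $\Delta_1$ and $\Delta_2$ meet in one boundary point, and each of them minus this point is a half-plane.

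Lemma \ref{lem:brown} now provides the map $\Phi$ and the point $x_*$.

\section{Smoothing the moment map}\label{section:smoothing}

The map $F\circ\Phi^{-1}$ has all the properties we want except smoothness at $x_*$. Composing it with a very flat homeomorphism of the base would make it smooth, but would make all of $N$ singular. We therefore do this only away from the disks $\Omega_i$, and interpolate near them.

Near each $\Omega_i$ we use the chart $\{|t|\le2b\}\times\{p\text{ small}\}$, with $t$ centered at the center of $\Omega_i$. In this chart $F=p$. Let $(d_j)_{j\ge j_0}$ be a decreasing sequence in $(0,b/2)$ which tends to $0$, with
\[
a_j:=d_j-d_{j+1}\ge1/(j(j+1)).
\]
Such a sequence can decay as slowly as we like: add $1/j$ to any nonincreasing null sequence, and take $j_0$ large. Let $\beta_0$ be a smooth nondecreasing function with $\beta_0(s)=0$ for $s\le0$, $\beta_0(s)=\exp(-s^{-1/4})$ for small $s>0$, and $\beta_0(s)=1$ for $s\ge b/2$. Put
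\begin{gather*}
f_j(t)=\beta_0(|t|-b+d_j)\,t,\qquad k_j(c)=\frac{a_j\,c}{\sqrt{|c|^2+4^{-j}}},\\
Q(t,c)=c+\sum_jDf_j(t)\,k_j(c).
\end{gather*}
The map $Q$ is continuous. It is smooth where $c\ne0$, and also where $|t|<b$, since there the sum is locally finite. For $|t|\ge3b/2$ it equals $h(c)=c+\sum k_j(c)$. For fixed $c$, the graph $p=Q(t,c)$ is Lagrangian, because $Df_j$ is symmetric.

Let $\alpha_j\ge\beta_j=\beta_0(|t|-b+d_j)$ be the radial and angular eigenvalues of $Df_j(t)$. Let $\bar\alpha_j,\bar\beta_j>0$ be those of $Dk_j(c)$. The map $Q(t,\cdot)$ sends a circle $|c|=\mathrm{const}$ onto the ellipse with semi-axes
\[
|c|+\sum\alpha_j|k_j(c)|\quad\text{and}\quad|c|+\sum\beta_j|k_j(c)|.
\]
Both increase with $|c|$, so $Q(t,\cdot)$ is a homeomorphism of $\bbR^2$. If $\phi$ is the angle between $t$ and $c$, then
\begin{equation}\label{eqn:det}
\begin{split}
\det\partial_cQ={}&\Big(1+\sum\alpha_j\bar\alpha_j\Big)\Big(1+\sum\beta_j\bar\beta_j\Big)\cos^2\phi\\
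&+\Big(1+\sum\alpha_j\bar\beta_j\Big)\Big(1+\sum\beta_j\bar\alpha_j\Big)\sin^2\phi>0 .
\end{split}
\end{equation}

Define $\widetilde F$ in the charts by $\widetilde F(t,Q(t,c))=c$, and elsewhere by $\widetilde F=h^{-1}\circ F$. This map is continuous, has zero fiber $N$, and is proper over a small disk. Outside $K$ it is a smooth submersion with Lagrangian fibers. Its fibers are those of $F$, with some disks replaced by other graphs, so the monodromy is unchanged.

In the charts, let $J(t)$ be the supremum of the $j$ with $|t|>b-d_j$, and put $\ell=\max(|c|,2^{-J(t)})$, where $c=\widetilde F$. Outside the charts, put $\ell=|c|$.

\begin{lem}\label{lem:estimate}
Where $\ell>0$ is small, the derivatives of order $n$ of $\widetilde F$ in the charts, and those of $h^{-1}$, are bounded by $C_n\ell^{1/2}$.
\end{lem}

{\it Proof}. It suffices to work in a chart, since $h=Q(t,\cdot)$ for $|t|=2b$. Let $2^{-i-1}<\ell\le2^{-i}$, so that $i\le J(t)$ and $|c|\le2^{-i}$.

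The terms of $Q$ with $j>J(t)$ vanish to infinite order at $t$. The other terms satisfy $|\partial^nk_j|\le C_na_j(|c|+2^{-j})^{-n}\le C_na_j\ell^{-n}$, and the derivatives of the $f_j$ are bounded uniformly in $j$. So, with $\ell$ held fixed, all derivatives of $Q$ with respect to $t$ and $c/\ell$ are bounded.

For $j=i-1$ we have $\alpha_j\ge\beta_j\ge\beta_0(a_j)\ge\exp(-C\sqrt i)$ and $\bar\alpha_j,\bar\beta_j\ge a_j2^j/4$. So each bracket in (\ref{eqn:det}) is at least $\ell^{-1}\exp(-C\sqrt i)$, with a larger $C$. The Jacobian matrix of $Q$ with respect to $c/\ell$ therefore has an inverse of norm at most $\exp(C'\sqrt i)$.

Differentiating the identity $Q(t,\widetilde F)=p$ repeatedly, we bound the derivatives of order $n$ of $\widetilde F$ by $C_n\ell\exp(C_n\sqrt i)$. This is $O(\ell^{1/2})$. $\diamondsuit$

\medskip
For small $d>0$, let $V(d)$ be the set $\{|F|<d\,\beta_0(d/4)/4\}$, with the parts $|t|\le b-d/4$ of the charts removed. These sets increase with $d$, form a basis of neighborhoods of $K$, and do not depend on the sequence $(d_j)$. We claim that
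\begin{equation}\label{eqn:small}
\ell\le2^{-i}\quad\text{on }V(d_i).
\end{equation}
In a chart, a point of $V(d_i)$ has $J(t)\ge i$. Suppose that $|c|>2^{-i}$. Then $|k_j(c)|\ge a_j/2$ for all $j\ge i$. For those $j\ge i$ with $d_j\ge d_i/2$ we have $\beta_j\ge\beta_0(d_i/4)$, and the corresponding $a_j$ add up to at least $d_i/2$. Hence $|F|=|p|\ge d_i\beta_0(d_i/4)/4$, a contradiction. Outside the charts the same argument applies with $\beta_j=1$. This proves (\ref{eqn:small}).

The shell $V(1/m)\setminus V(1/(m+1))$ is relatively compact in $X\setminus K$, where $F$ and $\Phi$ are smooth. Fix coordinates near $x_*$. By Lemma \ref{lem:estimate} and the chain rule, on the image of this shell the derivatives of $\widetilde F\circ\Phi^{-1}$ of order $n\le m$ are bounded by $C_nA_m\ell^{1/2}$. Here $A_m$ depends only on $F$ and $\Phi$, and not on $(d_j)$, while $C_n$ does not depend on $m$.

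Choose an increasing sequence $i_m$ with $A_m2^{-i_m/2}\le1/m$. Then choose $(d_j)$ with $d_{i_m}\ge1/m$ for all large $m$. By (\ref{eqn:small}), every derivative of $\widetilde F\circ\Phi^{-1}$ tends to $0$ at $x_*$. So this map extends to a $C^\infty$ map whose only singular point is $x_*$. Its zero fiber is $\Phi(N)\cong N/K$, a bouquet of $k-1$ spheres, and its monodromy is $\tau_1^\varsigma\cdots\tau_k^\varsigma$.

This proves Theorem \ref{thm:main}, once we know that $\varsigma=1$. $\diamondsuit$

\section{The monodromy formula modulo 12}\label{section:mod12}

{\it Proof of Theorem \ref{thm:mod12}, and of $\varsigma=1$}. Let $N$ be an isolated singular fiber with monodromy $A$. Whatever the sign $\varsigma$ is, our construction gives a bouquet $N'$ with monodromy $A^{-1}$, and with $\varsigma\chi(N')\equiv-\deg A\pmod{12}$. Take neighborhoods $U_\rho$ and $U'_\rho$ of $N$ and $N'$ as in Section \ref{section:kinds}. Glue their boundaries by a diffeomorphism which preserves the oriented fibers and reverses the base circle. We get a closed oriented manifold $Y$ with $\chi(Y)=\chi(N)+\chi(N')$.

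Choose an $\omega$-compatible almost complex structure $J$ on $U_\rho$. Outside the singular points, the oriented tangent planes $\cV$ of the fibers are Lagrangian. Let $J_\cV$ be the orthogonal complex structure which rotates $\cV$ by a right angle and induces the orientation of $U_\rho$. It anticommutes with $J$, so $J\cos s+J_\cV\sin s$ is a homotopy between the two. The same holds on $U'_\rho$. The structures $J_\cV$ match up to homotopy along the common boundary, so $Y$ is almost complex.

The fields $X_1,X_2$ form a complex frame outside a finite set. So $c_1(Y)$ vanishes on each of the two pieces, and therefore $c_1^2=0$. Every closed almost complex $4$-manifold satisfies $c_1^2+\chi\equiv0\pmod{12}$ (see \cite[Section 1.4]{GS}). Hence
\[
\chi(N)\equiv-\chi(N')\equiv\varsigma\deg A\pmod{12}.
\]
For a fiber with one nondegenerate focus-focus point this reads $1\equiv\varsigma$. So $\varsigma=1$, which completes the proof of Theorem \ref{thm:main} and proves (\ref{eqn:mod12}).

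Finally, write $A$ as a positive word in $\tau,\bar\tau$, and multiply it on the left by powers of $(\tau\bar\tau)^6=1$. This gives factorizations as in Theorem \ref{thm:main} of every large length $k\equiv\deg A\pmod{12}$. $\diamondsuit$

\section{Final remarks}\label{section:remarks}

\subsection{One and two spheres}

If $r=1$, the monodromy is that of Kodaira's type II. Indeed, $H_1(U_\rho)=0$, and $H_2(U_\rho)=\bbZ$ is generated by a regular fiber, since that fiber meets a section once. The intersection form is zero, so $H_1(\partial U_\rho)=\bbZ$. Thus $A-1$ is invertible over $\bbZ$, and $A$ has trace $1$ or $3$. There are three such conjugacy classes, of degrees $2$, $-2$ and $0$, and (\ref{eqn:mod12}) selects the first.

For $r=2$ there are already infinitely many monodromies. If $\tau_3$ is the positive twist along the class $(p,q)$, then $\tau\bar\tau\tau_3$ has trace $1-p^2+pq-q^2$. So, in contrast with the focus-focus case, the topology of the singular fiber does not determine that of the fibration.

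\subsection{Action variables}

In our examples the action variables have no limit at the singular value. On the side $I_\perp<0$, they accumulate on the whole segment $\Gamma$. It is this segment which lets us place the twists in an arbitrary order.

\subsection{Open questions}

We have not determined the least number of spheres needed for a given monodromy, nor classified the fibrations of Theorem \ref{thm:kinds} b) up to homeomorphism. Our method also says nothing about real analytic systems. For these, it remains possible that the only monodromies of isolated singular fibers are those of Kodaira's types $\mathrm I_k$, II, III and IV.

\end{document}
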